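\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\RP{\mathbb{RP}^1}
\def\SL{{\rm SL}(2,\R)}
\def\AdS{{\rm AdS}}
\def\Iso{{\rm Iso}}
\def\Id{{\rm Id}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\G{\mathcal{G}}

\begin{document}

\title[Stable Knots and Spectral Gaps]{Stable Knots and Spectral Gaps of Null Curves in the Anti-de Sitter $3$-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the closed null curves of the anti-de Sitter $3$-space whose knot type is stable under the LIEN flow, a geometric realization of the KdV equation. A closed null curve is a closed braid. We prove that it is stably knotted if and only if, for each pair of strands, one gap of its Floquet spectrum dominates all the others. The label of this gap then gives the linking number of the two strands. The result holds at every amplitude and for finitely or infinitely many open gaps. We deduce a sharp bound on the number of distinct linking numbers of a stable knot, and we construct stable hyperbolic knots, some of which are stationary.
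\end{abstract}

\maketitle

\section{Introduction}

Many soliton equations govern the curvature of a moving curve. For the Korteweg-de Vries (KdV) equation this happens with star-shaped plane curves (\cite{P}) and with null curves in Minkowski space (\cite{MN}). Musso and P\'ampano (\cite{MP,MP2}) showed that the bending $\kappa$ of a null curve in the anti-de Sitter $3$-space ($\AdS$) also obeys the KdV equation when the curve moves by the \emph{LIEN flow}
$$\partial_t\gamma=-2\sqrt2\,(\kappa\,T+2B)\,,$$
where $T$ and $B$ are the tangent and the binormal. They constructed the closed stationary curves of this flow and exhibited torus knots and cable knots among them. A closed solution has a Floquet spectrum, which is conserved, and a knot type, which may change. One wants to know which knots survive the evolution, and how they can be recognized in the spectrum.

These questions have been studied mostly for the vortex filament equation (\cite{CI1,CI2,IS}). The closest earlier result is the cabling theorem of Calini and Ivey (\cite{CI2}). They start from a multiply covered circle and open finitely many double points of the spectrum, by successively smaller amounts. The resulting curves are iterated torus knots, their cabling numbers are given by the labels of the opened points, and their knot type is constant in time. That theorem produces examples of small amplitude. For the LIEN flow we prove a result in the converse direction, which applies to every stable curve. We know of no earlier result of this kind for an integrable flow on curves.

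The paper is organized as follows. In Section 2 we associate to a closed null curve a Hill operator with two closed gaps, whose labels $a<b$ have the same parity. The curve is a closed braid with $k=(b-a)/2$ strands. If it is embedded, strands which are $m$ turns apart have a linking number $\ell_m$. In Section 3 we call a curve \emph{stably knotted} if all nearby closed null curves remain embedded for all positive times. We show that a generic curve either is stably knotted or crosses itself infinitely often.

In Section 4 we write the displacement between two strands as an exact sum with one term for each open gap, the unbounded gap being labeled $0$. Section 5 contains the main result, Theorem \ref{main}: \emph{a closed null curve is stably knotted if and only if, for each $m$, one open gap dominates this sum. This gap is unique, and its label $n(m)$ satisfies}
$$\ell_m=\frac{a+b}{2}-n(m)\,.$$
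There is no hypothesis on the size or on the number of the gaps. As a consequence, for a stably knotted curve two of the numbers $\ell_m$, $\ell_{m'}$, $\ell_{m+m'}$ always coincide. When $k$ is prime, at most two linking numbers occur (Corollary \ref{count}).

In Section 6 we realize a large class of braids by stably knotted curves (Theorem \ref{real}). It contains all the iterated cables of the core of $\AdS$, and it shows that the bound of Corollary \ref{count} is attained for every $k$. It also contains hyperbolic knots. For every prime $k\ge5$ we find stably knotted stationary curves whose complement in $\AdS$ is hyperbolic.

\section{Closed Null Curves}

In this section we will describe closed null curves by Hill potentials (Subsection 2.1) and define their linking numbers (Subsection 2.2).

We use the model $\AdS=\SL$ and the conventions of \cite[Section 3]{MP}: null curves are smooth, future-directed, positively oriented and free of inflection points. In terms of the proper time $s$, they are the curves
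$$\gamma=F_+F_-^{-1}\,,\qquad F_\pm'=F_\pm\begin{pmatrix}0&\kappa\pm1\\1&0\end{pmatrix},\qquad F_\pm(s)\in\SL\,.$$
A \emph{congruence} is a map $X\mapsto AXB^{-1}$ with $A,B\in\SL$. Congruences form a connected group, so they preserve knot types. A \emph{closed} null curve comes with a period $L$, which need not be the least one. The number $L$ is a period precisely when $F_\pm(s+L)=\epsilon F_\pm(s)$, with the same sign $\epsilon$ for both frames.

\subsection{The Hill Potential}

Let $u\in C^\infty(\R/\Z)$ be real with zero mean, and write $u_x=u(x+\cdot)$ for its translates. We write the solutions of $-y''+uy=\lambda y$ as row vectors $Y=(y,y')$. Then $Y(x)=Y(0)\Phi(x,\lambda)$, where
$$\Phi'=\Phi\begin{pmatrix}0&u-\lambda\\1&0\end{pmatrix},\qquad\Phi(0,\lambda)=\Id\,.$$
The monodromy $M(\lambda)=\Phi(1,\lambda)$ has real eigenvalues exactly on a sequence of disjoint closed intervals $I_0<I_1<\cdots$, the \emph{gaps}, of which $I_0$ is a half-line. A gap is \emph{closed} if it is a single point $\lambda_n$, and then $M(\lambda_n)=(-1)^n\Id$. Otherwise it is \emph{open}, and $M\ne\pm\Id$ on it. For $\lambda\in I_n$, a real Floquet solution $Y$ turns clockwise by $n\pi$ over one period (see \cite{E}).

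The \emph{potential} of a closed null curve is $u(x)=L^2(\kappa(Lx)-\bar\kappa)$, where $\bar\kappa$ is the mean of $\kappa$. The closure condition says that $L^2(-1-\bar\kappa)$ and $L^2(1-\bar\kappa)$ are closed gaps $\lambda_a<\lambda_b$ with $a\equiv b$ mod $2$. We set
$$k=\frac{b-a}2\,,\qquad j=\frac{a+b}2\,.$$
Conversely, if these two gaps of $u$ are closed, they determine $L$ and $\bar\kappa$. Hence the congruence classes of closed null curves with labels $a,b$ form the space $\M=\M_{a,b}$ of potentials with $I_a$ and $I_b$ closed, which we endow with the $C^\infty$ topology. The curve with potential $u$ is congruent to
$$\gamma_u(x)=\Phi(x,\lambda_a)\,\Phi(x,\lambda_b)^{-1}\,,\qquad x\in\R/\Z\,.$$
By \cite[Section 4]{MP}, the LIEN flow preserves closedness and induces the KdV flow on $\M$, up to a rescaling of time and a translation of $x$.

We will use the Birkhoff coordinates $u\mapsto(z_n)_{n\ge1}$, $z_n\in\C$, of \cite{KP,KMT}. Suitably normalized, they have the following properties.
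\begin{enumerate}
\item[(B1)] For each integer $r\ge-1$ they define a real analytic diffeomorphism from the Sobolev space $H^r$ of zero-mean potentials onto $\{\sum n^{2r}|z_n|^2<\infty\}$. Its differential at $0$ is the Fourier transform.
\item[(B2)] The gap $I_n$ is closed if and only if $z_n=0$. The set $\Iso(u)$ of potentials with the same gaps as $u$ is the compact torus on which each $|z_n|$ equals $|z_n(u)|$.
\item[(B3)] The KdV flow rotates $z_n$ with a frequency $\omega_n$ which is an analytic function of the actions $J_p$, fixed positive multiples of the $|z_p|^2$. Near the origin, $\omega_n=(2\pi n)^3-6J_n+O(|J|^2)$.
\end{enumerate}

\subsection{Linking Numbers}

Identify row vectors with complex numbers. A real matrix $X$ acts by $zX=\alpha z+\beta\bar z$, and $\det X=|\alpha|^2-|\beta|^2$. The functions $\tau=\arg\alpha$ and $\beta$ identify $\AdS$ with the open solid torus $\mathbb S^1\times\C$.

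Along a null curve we have $|\alpha'|=|\beta'|>0$. If $\tau'$ vanished at some point, we would get there
$$|\alpha||\alpha'|=|{\rm Re}(\bar\alpha\alpha')|=|{\rm Re}(\bar\beta\beta')|<|\alpha||\alpha'|\,.$$
Thus $\tau$ is strictly monotone. The paths $\Phi(x,\lambda_a)$ and $\Phi(x,\lambda_b)$, $0\le x\le1$, are homotopic with fixed ends to the rotations by $-a\pi x$ and $-b\pi x$. Hence $\tau$ increases by $2\pi k$ over a period. The curve is therefore the graph of a $2\pi k$-periodic function $\beta(\tau)$. It is embedded if and only if the functions
\begin{equation}\label{diff}
\beta(\tau+2\pi m)-\beta(\tau)\,,\qquad m=1,\dots,k-1\,,
\end{equation}
have no zeros, and in that case it is a closed braid with $k$ strands.

\begin{defn}
The \emph{linking number} $\ell_m$ of an embedded closed null curve is the winding number of \eqref{diff} over $0\le\tau\le2\pi k$.
\end{defn}

In the $k$-fold cover of the solid torus, $\ell_m$ is the linking number of a lift of the curve with its $m$-th translate. So it is an invariant of the knot type in $\AdS$. We read $m$ modulo $k$, and note that $\ell_{-m}=\ell_m$.

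\section{Stably Knotted Curves}

In this section we will reduce the stability of the knot type to a property of the isospectral torus.

\begin{defn}
A closed null curve is \emph{stably knotted} if its potential has a neighborhood in $\M$ such that all the corresponding solutions of the LIEN flow are embedded for every $t\ge0$.
\end{defn}

\begin{lem}\label{cross}
If $\gamma_u$ is not embedded, every neighborhood of $u$ in $\M$ contains the potentials of two embedded curves with different linking numbers.
\end{lem}

\begin{proof}
Let $\eta_\pm$ be the first columns of $F_\pm$. Their polar angles increase strictly. Thus the angle of $\eta_+$ is a function $h$ of the angle of $\eta_-$, with $h(r+b\pi)=h(r)+a\pi$. We have $\gamma\eta_-=\eta_+$, $\gamma\eta_-'=\eta_+'$ and $\eta_\pm''\parallel\eta_\pm$. So $\gamma$ is the curve of projective maps having second order contact with $h$.

Any smooth function close to $h$, with the same periodicity, defines in this way a closed curve $\tilde\gamma$ close to $\gamma$. It is null, because $\tilde\gamma^{-1}\tilde\gamma'$ is a projective vector field with a double zero. Our other assumptions on null curves are open conditions. By cutting off perturbations of $h$, we can therefore move a short arc of $\gamma$ by any congruence near the identity, while keeping $\gamma$ fixed outside a slightly longer arc.

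Choose a double point $\gamma(x_0)=\gamma(x_1)$. After such a move, fixing the point, the two tangent lines there are distinct. Consider the pairs of distinct parameters. Those near the diagonal give no double points, and those near $\{x_0,x_1\}$ give only the chosen one. This remains true under small moves supported away from $x_0$ and $x_1$. In each of the other pairs, these moves displace one of the two points freely in three dimensions. By Sard's theorem, we may thus assume that the chosen double point is the only one. Pushing one of its branches to either side gives two embedded curves which differ by a crossing change. Their sums $\sum_m\ell_m$ differ by $2$.
\end{proof}

\begin{prop}\label{stab}
The curve $\gamma_u$ is stably knotted if and only if $\gamma_v$ is embedded for every $v\in\Iso(u)$. For $u$ in a residual subset of $\M$, either $\gamma_u$ is stably knotted or its evolution changes knot type infinitely many times.
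\end{prop}

\begin{proof}
The set $\mathcal E\subset\M$ of embedded curves is open, and it is dense by Lemma \ref{cross}. The isospectral tori are the orbits of a continuous action of a compact group. Hence $\mathcal S=\{u:\Iso(u)\subset\mathcal E\}$ is open. As it is invariant under the flow, its elements are stably knotted.

Let $\mathcal U$ be the open set of those $u$ for which $\Iso(u)$ contains two embedded curves with different linking numbers. Take $u\in\mathcal E\setminus\mathcal S$ and an open neighborhood $\mathcal V\subset\mathcal E$ of $u$ on which the $\ell_m$ are constant. The union of the tori meeting $\mathcal V$ is open and contains a non-embedded curve. By Lemma \ref{cross}, $\mathcal V$ meets $\mathcal U$. Thus $\mathcal E\setminus\mathcal S\subset\overline{\mathcal U}$, and $\mathcal S\cup\mathcal U$ is open and dense.

By (B3), each nontrivial integer combination of the $\omega_n$, $n\ne a,b$, is a nonconstant analytic function on $\M=\{z_a=z_b=0\}$. So these frequencies are rationally independent on a residual set, and there every forward orbit is dense in its torus. An orbit of this kind in $\mathcal U$ visits two different knot types at arbitrarily large times. This proves the second claim. It also shows that no point of $\overline{\mathcal U}$ is stably knotted, which completes the proof of the first.
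\end{proof}

\section{Divisors and the Displacement of Two Strands}

In this section we will put coordinates on an extension of the isospectral torus (Subsection 4.1), compute in them the displacement of two strands (Subsection 4.2), and relate this displacement to the linking numbers (Subsection 4.3). We fix $u\in\M$ and denote by $\G$ the set of labels of its open gaps, including $0$.

\subsection{Divisors and Darboux Transformations}

For $n\in\G$, the \emph{oval} $O_n$ is the circle of pairs $Q=(\lambda,\rho)$, where $\lambda\in I_n$ and $\rho$ is an eigenvalue of $M(\lambda)$. To $O_0$ we add a point $\infty$, with $\lambda(\infty)=-\infty$. The involution $\sigma(\lambda,\rho)=(\lambda,1/\rho)$, $\sigma\infty=\infty$, is a reflection of each oval. Given $v\in\Iso(u)$, let $\Psi_Q=(\psi_Q,\psi_Q')$ be a Floquet solution of $v$ at $Q$, and set $\Psi_\infty=(0,1)$.

For a line $\nu=[e]\in\RP$, the function
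\begin{equation}\label{h}
h(\lambda)=\det(e,eM(\lambda))
\end{equation}
is entire of order $1/2$. Its zeros are simple, and they are the eigenvalues of the self-adjoint problem $Y(0),Y(1)\in\nu$. By the classical interlacing theorem, each gap, open or closed, contains exactly one of them. The only exception is the Dirichlet line $\nu_D=[(0,1)]$, for which $I_0$ contains none. It follows that for each $n\in\G$ and each $x$ the map
\begin{equation}\label{dir}
Q\in O_n\longmapsto[\Psi_Q(x)]\in\RP
\end{equation}
is a homeomorphism. It depends continuously on $v$ and $x$.

Let $\T=\Iso(u)\times\RP$. The \emph{divisor} of $\xi=(v,\nu)\in\T$ is the family of points $Q_n(\xi)\in O_n$, $n\in\G$, defined by $[\Psi_{Q_n}(0)]=\nu$. The inverse theory of Hill's equation (\cite{MM,MT}) states that $v\mapsto(Q_n(v,\nu_D))_{n\ne0}$ is a bijection from $\Iso(u)$ onto $\prod_{n\in\G\setminus\{0\}}O_n$.

The next lemma is a matrix form of the known method of moving one point of a divisor (\cite{FIT,GST}). The case involving $\infty$ corresponds to the $\mathcal T$-transform of \cite{MP2}. We put $g_Q(\lambda)=\lambda-\lambda(Q)$ for $Q\neq\infty$, and $g_\infty=1$.

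\begin{lem}\label{darboux}
Let $v\in\Iso(u)$ and let $Q\ne R$ be points of $O_n$. There exist $\tilde v\in\Iso(u)$, a matrix $G(x,\lambda)$ which is $1$-periodic in $x$, and independent vectors $V_Q(x)$, $V_R(x)$, such that $Y\mapsto YG$ takes solutions for $v$ to solutions for $\tilde v$ and, for all $\lambda$,
\begin{equation}\label{G}
\det G=g_Qg_R\,,\qquad\Psi_QG=g_QV_Q\,,\qquad\Psi_RG=g_RV_R\,.
\end{equation}
For every $x$, the divisor of $(\tilde v_x,[V_Q(x)])$ is that of $(v_x,[\Psi_Q(x)])$ with $Q$ replaced by $\sigma R$. The same holds with $Q$ and $R$ interchanged.
\end{lem}

\begin{proof}
Since \eqref{dir} is injective, $W=\det(\Psi_Q,\Psi_R)$ never vanishes. If $Q,R\ne\infty$, let $H(x)$ be the matrix with $\Psi_QH=\lambda(Q)\Psi_Q$ and $\Psi_RH=\lambda(R)\Psi_R$, and set
$$G=(\lambda\,\Id-H)\begin{pmatrix}1&-W'/W\\0&1\end{pmatrix},\qquad\tilde v=v-2(W'/W)'\,.$$
If $\{Q,R\}=\{P,\infty\}$, let $f=\psi_P'/\psi_P$ and set
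$$G=\begin{pmatrix}-f&f^2-g_P\\1&-f\end{pmatrix},\qquad\tilde v=v-2f'\,.$$
These are the double and the single Darboux transformations, and \eqref{G} is immediate. The monodromies of $v_x$ and $\tilde v_x$ are related by $\tilde M=G^{-1}MG$. Hence $\tilde v\in\Iso(u)$.

At the point $x$, write $\Psi_QM=A\Psi_Q+C\Psi_R$, with $A$ and $C$ entire in $\lambda$. The finite points of the original divisor are the pairs $(\lambda,A(\lambda))$ with $\lambda$ in an open gap and $C(\lambda)=0$. By \eqref{G},
$$V_Q\tilde M=A\,V_Q+\frac{g_R}{g_Q}\,C\,V_R\,.$$
So only the point on $O_n$ changes, and the new one lies over $\lambda(R)$. If $R\ne\infty$, then $\Psi_R$ is an eigenvector of $M(\lambda(R))$ with eigenvalue $\rho(R)$, so $A(\lambda(R))=1/\rho(R)$. In all cases the new point is $\sigma R$.
\end{proof}

\begin{cor}\label{coord}
The divisor is a homeomorphism from $\T$ onto $\prod_{n\in\G}O_n$.
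\end{cor}

\begin{proof}
It is continuous, $\T$ is compact, and it is bijective over $Q_0=\infty$. Let $P\in O_0$ be finite. Lemma \ref{darboux} with $(Q,R)=(\infty,\sigma P)$ gives surjectivity over $Q_0=P$. Now apply the lemma with $(Q,R)=(P,\infty)$ to a pair $(v,\nu)$ with $Q_0=P$. The divisor of $(v,\nu)$ determines $\tilde v$. The Floquet solution of $\tilde v$ at $\sigma P$ is $1/\psi_P$, and it determines $v$ and $\nu$.
\end{proof}

Consider the function
$$\Lambda(\lambda)=\log\left|\frac{\lambda-\lambda_a}{\lambda-\lambda_b}\right|,\qquad\Lambda(-\infty)=0\,.$$
It is strictly monotone on each open gap. Let $2B_n>0$ be the length of $\Lambda(I_n)$, and note that $\sum B_n<\infty$. We parameterize $O_n$ by an angle $\theta_n\in\R/2\pi\Z$ in such a way that $\sigma$ is $\theta_n\mapsto-\theta_n$ and
\begin{equation}\label{cos}
\Lambda(\lambda(Q))={\rm const}+B_n\cos\theta_n\,.
\end{equation}
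We choose its sign so that the line \eqref{dir} turns counterclockwise as $\theta_n$ increases. These angles are our coordinates on $\T$.

\subsection{The Displacement Formula}

Fix $m\in\{1,\dots,k-1\}$. Given $\xi=(v,[e])\in\T$, let $Y_a$ and $Y_b$ be the solutions at $\lambda_a$ and $\lambda_b$ with initial vector $e$. Let $\vartheta(x)$ be the continuous clockwise angle from $Y_a(x)$ to $Y_b(x)$, with $\vartheta(0)=0$. We have $\vartheta(1)=2\pi k$. By Sturm's comparison theorem, $\vartheta$ takes each value in $\pi\mathbb N$ exactly once, crossing it upwards. So there is a unique $d=d(\xi)\in(0,1)$ with $\vartheta(d)=2\pi m$, and it is continuous in $\xi$. We define $\varphi(\xi)\in\R$ and $\xi'\in\T$ by
$$Y_a(d)=\exp(\varphi)\,Y_b(d)\,,\qquad\xi'=(v_d,\nu')\,,\qquad\nu'=[Y_a(d)]\,,$$
and we write $Q_n=Q_n(\xi)$, $Q_n'=Q_n(\xi')$.

Geometrically, the matrices which multiply $e$ by a positive number form a null plane through $\gamma_v(0)=\Id$. This plane is ruled by null geodesics, on each of which the multiplier is constant. The strand $m$ turns ahead meets it at $\gamma_v(d)$, and $\varphi$ is the \emph{displacement} of this point across the rulings.

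By the oscillation theorem, the pair $(d,\nu')$ is characterized as follows:
\begin{enumerate}
\item[$(*)$] $\lambda_a$ and $\lambda_b$ are eigenvalues of the problem $Y(0)\in[e]$, $Y(d)\in\nu'$, and exactly $2m$ eigenvalues of this problem lie in $(\lambda_a,\lambda_b]$.
\end{enumerate}
Let $2\delta_n(\xi)$ be the increment of $\theta_n$ along the path
\begin{equation}\label{path}
x\in[0,d]\longmapsto(v_x,[Y_a(x)])\in\T\,,
\end{equation}
which joins $\xi$ to $\xi'$. Each $\delta_n$ is a continuous real function on $\T$.

\begin{prop}\label{trace}
We have $\varphi=\sum_{n\in\G}\varphi_n$, where
$$\varphi_n=\tfrac12\big(\Lambda(\lambda(Q_n))-\Lambda(\lambda(Q_n'))\big)=B_n\sin\delta_n\,\sin(\theta_n+\delta_n)\,.$$
\end{prop}

\begin{proof}
Since $\det(Y,\partial_\lambda Y)'=-y^2$ and $M(\lambda_a)=\pm\Id$, the function \eqref{h} satisfies $|h'(\lambda_a)|=\int_0^1y_a^2$. The same holds for $b$. Let $\mu_n$ be the zero of $h$ in $I_n$, with $\mu_0=-\infty$ for the Dirichlet line. Hadamard's factorization gives
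$$\log\frac{\int_0^1y_a^2}{\int_0^1y_b^2}=\sum_{n\ne a,b}\Lambda(\mu_n)\,.$$
Apply this also to $\xi'$, with initial vector $Y_b(d)$. The two solutions are now translates of $\exp(-\varphi)y_a$ and $y_b$, so the left-hand side decreases by $2\varphi$. When we subtract, the closed gaps cancel. The second expression for $\varphi_n$ follows from \eqref{cos}.
\end{proof}

The pair of divisors has two symmetries, each of which acts on a single oval.

\begin{lem}\label{moves}
Let $\xi\in\T$ and $n\in\G$. Each of the following changes of $(Q_n,Q_n')$, with the points on all other ovals left fixed, gives the divisors of $\tilde\xi$ and $\tilde\xi'$ for some $\tilde\xi\in\T$.
\begin{enumerate}
\item[(i)] If $Q_n=Q_n'$, the change to $(P,P)$, for any $P\in O_n$. It preserves every term $\varphi_p$.
\item[(ii)] The change to $(\sigma Q_n',\sigma Q_n)$. It reverses the sign of $\varphi_n$ and preserves the other terms.
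\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma \ref{darboux} with $Q=Q_n$. Note that $\tilde\Phi(d)=G(0)^{-1}\Phi(d)G(d)$.

In case (i), the eigenvalues in $(*)$ are the zeros of $E(\lambda)=\det(\Psi_Q(0)\Phi(d,\lambda),\Psi_Q(d))$. Suppose that $R=\sigma P$ differs from $Q$. By \eqref{G},
$$\det\big(V_Q(0)\tilde\Phi(d),V_Q(d)\big)=\frac{g_R}{g_Q}\,E\,.$$
The gap $I_n$ lies either inside $(\lambda_a,\lambda_b)$ or outside $[\lambda_a,\lambda_b]$. Hence $(*)$ holds for $\tilde\xi=(\tilde v,[V_Q(0)])$, with the same $d$ and the line $[V_Q(d)]$. Lemma \ref{darboux} then gives both divisors. The remaining point $P=\sigma Q$ is covered by continuity.

In case (ii) we may assume, by (i), that $R=Q_n'$ differs from $Q$. Now
$$\det\big(V_Q(0)\tilde\Phi(d),V_R(d)\big)=\det\big(\Psi_Q(0)\Phi(d),\Psi_R(d)\big)\,,$$
so $(*)$ holds with the same $d$ and the line $[V_R(d)]$. We conclude as before. The effect on the terms $\varphi_p$ is read from Proposition \ref{trace}.
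\end{proof}

\subsection{Winding Numbers}

Take $e$ to be a unit complex number and define
$$w(\xi)=\bar e^{\,2}\,\beta(\gamma_v(d))\,.$$
This does not depend on the sign of $e$. The identity $e\,\gamma_v(d)=\exp(\varphi)e$ reads $\alpha+w=\exp\varphi$. Together with $|\alpha|^2-|w|^2=1$, it gives
\begin{equation}\label{rew}
{\rm Re}\,w=\sinh\varphi\,,\qquad\text{and}\qquad w=0\iff\gamma_v(d)=\Id\,.
\end{equation}
Let $x_m\in(0,1)$ be the parameter at which $\gamma_v$ has $\tau=2\pi m$, and put $\beta_m(v)=\beta(\gamma_v(x_m))$.

\begin{lem}\label{wind}
Suppose that $\gamma_v$ is embedded for all $v\in\Iso(u)$. Then $w$ is homotopic to $\bar e^{\,2}\beta_m$ through nowhere vanishing functions on $\T$. Moreover,
\begin{equation}\label{char}
w=\exp\Big(i\sum_{n\in\G}c_n\theta_n+\zeta\Big),
\end{equation}
where $\zeta:\T\to\C$ is continuous and the integers $c_n$, almost all zero, satisfy
$$\sum c_n=-1\,,\qquad\sum n\,c_n=\ell_m-j\,.$$
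\end{lem}

\begin{proof}
For fixed $v$, the values $d(v,\nu)$ fill an interval, on which $\beta(\gamma_v)\ne0$ by \eqref{rew}. We claim that it contains $x_m$. The matrix $\gamma_v(x_m)$ has trace $2\alpha\ge2$, so it multiplies some vector $e$ by a positive number. The continuous angle from $e$ to $e\gamma_v(x)=\alpha e+\beta\bar e$ differs from $\tau$ by less than $\pi/2$. Hence it equals $2\pi m$ at $x_m$. The map $\Phi(x,\lambda_b)$ preserves orientation and takes these two vectors to $Y_b(x)$ and $Y_a(x)$. Thus $\vartheta(x_m)=2\pi m$, as claimed. Moving $d$ linearly to $x_m$ gives the homotopy.

By the Stone-Weierstrass theorem, $w$ is homotopic to a function of finitely many $\theta_n$. This gives \eqref{char}. On the loop $\{v\}\times\RP$, each $\theta_n$ has degree $1$ and $\bar e^{\,2}\beta_m$ has degree $-1$. So $\sum c_n=-1$.

Consider next the loop $x\mapsto(u_x,\nu_D)$, $0\le x\le1$. On it $\theta_n$ has degree $n$, because each line \eqref{dir} turns clockwise by $n\pi$. It remains to show that $\beta_m(u_x)$ has degree $\ell_m-j$. We have
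$$\gamma_{u_x}=A(x)^{-1}\gamma_u(x+\cdot)\,B(x)\,,\qquad A(x)=\Phi(x,\lambda_a)\,,\quad B(x)=\Phi(x,\lambda_b)\,,$$
and $\beta_m(u_x)$ is the value of \eqref{diff} at the initial point of this curve. Deform the paths $A$ and $B$, with fixed ends, to the rotations by $-a\pi x$ and $-b\pi x$. The curves stay embedded, so this value stays nonzero. At the end of the deformation it is $\exp(-2\pi ijx)$ times the value of \eqref{diff} for $\gamma_u$ at the parameter $x$. Its degree is $\ell_m-j$.
\end{proof}

\section{Dominant Gaps}

In this section we will prove the main theorem and derive from it restrictions on the stable knot types.

\begin{defn}
The open gap $I_n$ \emph{dominates at distance} $m$ if the angle $\theta_n$ has a continuous real-valued lift on the closed set
$$\mathcal N_n=\Big\{\xi\in\T\ :\ |\varphi_n(\xi)|\le\sum_{p\ne n}|\varphi_p(\xi)|\Big\}\,.$$
\end{defn}

In this case $Q_n$ cannot travel around its oval along a loop in $\T$ unless, at some moment, the term $\varphi_n$ outweighs all the others together.

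\begin{thm}\label{main}
A closed null curve with potential $u\in\M_{a,b}$ is stably knotted if and only if, for every $m=1,\dots,k-1$, some open gap dominates at distance $m$. This gap is unique, and its label $n(m)\in\G$ satisfies
$$\ell_m=\frac{a+b}2-n(m)\,.$$
\end{thm}

\begin{proof}
Suppose first that the curve is not stably knotted. By Proposition \ref{stab}, after a translation there are $v\in\Iso(u)$ and $m$ with $\gamma_v(x_m)=\Id$. Then $d=x_m$ and $\varphi=0$ on the whole loop $\{v\}\times\RP$. This loop lies in every $\mathcal N_n$, and every $\theta_n$ has degree $1$ on it. So no gap dominates at distance $m$.

If $n\ne p$, the sets $\mathcal N_n$ and $\mathcal N_p$ cover $\T$. If both gaps dominated, the lifts of $\theta_n$ and $\theta_p$ would extend to open neighborhoods of these sets. The cup product of the classes of $\theta_n$ and $\theta_p$ would then vanish on a coordinate torus $O_n\times O_p$, which is false. This proves uniqueness.

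From now on the curve is stably knotted and $m$ is fixed. By Proposition \ref{stab}, Lemma \ref{wind} applies. We first show that $\sum|c_n|\le1$.

\emph{Step 1. If $c_n\ne0$, then $\sin\delta_n$ has a constant sign on $\T$.} If $\sin\delta_n(\xi)=0$, then $Q_n=Q_n'$. By Lemma \ref{moves}(i), $\varphi$ is constant on the $n$-th coordinate circle through $\xi$. By \eqref{rew}, $w$ maps this circle into a vertical line, avoiding $0$. Hence $c_n=0$. The claim follows because $\T$ is connected.

We now let $\theta=(\theta_n)$ range over $\R^\G$, with the product topology, and consider the map
$$\chi:\R^\G\longrightarrow\R^\G\,,\qquad\chi_n(\theta)=\theta_n+\delta_n(\theta)\,.$$
It commutes with the translations by $(2\pi\Z)^\G$, and $\varphi_n=B_n\sin\delta_n\sin\chi_n$.

\emph{Step 2. Each point of $(\pi\Z)^\G$ has at most one preimage under $\chi$.} Let $\theta$ be a preimage, and let $\xi=(v,\nu)$ be the corresponding point of $\T$. Then $\theta_n+2\delta_n\equiv-\theta_n$ mod $2\pi$, so $Q_n'=\sigma Q_n$ for all $n$. Reversing the variable $x$ inverts the Floquet multipliers. Hence the potential $v(d-x)$, together with the image of $\nu'$ under $(y,y')\mapsto(y,-y')$, has the divisor $(\sigma Q_n')=(Q_n)$. By Corollary \ref{coord}, this pair is $\xi$. In other words, the problem $(*)$ is symmetric about $d/2$.

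Its eigenfunctions $y_a$ and $y_b$ are therefore even or odd about $d/2$. They have the same parity, since $Y_a(0)=Y_b(0)$ and $Y_a(d)$ is a positive multiple of $Y_b(d)$. Thus $Y_a(d/2)$ and $Y_b(d/2)$ span one line $\nu_*$, and $\vartheta$ increases by $\pi m$ on each half of $[0,d]$. It follows that $d/2$ is the unique parameter at which the function $\vartheta$ of the point $\xi_*=(v_{d/2},\nu_*)$ equals $\pi m$. So $\xi_*$ determines $d$, and hence $\xi$.

Along the path \eqref{path}, the divisors at $x$ and at $d-x$ are exchanged by $\sigma$. For the continuous lift of $\theta_n$, the sum $\theta_n(x)+\theta_n(d-x)$ is then constant, so $\theta_n(d/2)=\chi_n(\theta)$. Thus $\chi(\theta)$ gives the divisor of $\xi_*$. It therefore determines $\xi$, then $\delta$, and finally $\theta=\chi(\theta)-\delta$.

\emph{Step 3. We have $\sum|c_n|\le1$.} Let $\epsilon_n\in\{0,\pm1\}$ be the sign of $c_n$, and consider the segment
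$$\chi_n^s=\chi_n^0+\epsilon_ns\,,\qquad0\le s\le2\pi\,,\qquad\chi_n^0\in\{0,\pi\}\,.$$
By Step 1, we can choose $\chi^0$ so that $\sin\delta_n\sin\chi_n^s$ has the sign of $\sin s$ whenever $c_n\ne0$. For the other labels, $\sin\chi_n^s=0$. By Proposition \ref{trace} and \eqref{rew}, every solution of $\chi(\theta)=\chi^s$ satisfies
\begin{equation}\label{half}
{\rm Re}\,w\ge0\quad\text{if }0\le s\le\pi\,,\qquad{\rm Re}\,w\le0\quad\text{if }\pi\le s\le2\pi\,.
\end{equation}

These solutions are the points $\theta=\chi^s-\eta$, where $\eta$ is a fixed point of the self-map $\eta\mapsto\delta(\chi^s-\eta)$ of the cube $K=\prod_n[-\max|\delta_n|,\max|\delta_n|]$. Browder's theorem (\cite{B}) concerns a continuous family of self-maps of a finite-dimensional cube, parameterized by a compact interval. It gives a compact connected set of pairs (parameter, fixed point) which projects onto the interval. The same holds for $K$: apply it to the finite truncations of the family, and take a Hausdorff limit of the connected sets.

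We obtain one connected set of solutions over $[0,\pi]$ and one over $[\pi,2\pi]$. By Step 2, they contain the same solution at $s=\pi$, and the solution at $s=2\pi$ is the translate by $2\pi\epsilon$ of the solution at $s=0$. The function $\sum c_n\theta_n+{\rm Im}\,\zeta$ is a continuous argument of $w$ on $\R^\G$. By \eqref{half}, it varies by at most $\pi$ on each of the two sets. Its change between the two ends is $2\pi\sum c_n\epsilon_n=2\pi\sum|c_n|$. This proves the claim.

Since $\sum c_n=-1$, there is one label $n=n(m)$ with $c_n=-1$, and all other $c_p$ vanish. Lemma \ref{wind} then gives $\ell_m=j-n(m)$.

\emph{Step 4. The gap $I_n$ dominates.} Let $\mathcal K$ be the compact subset of $\mathcal N_n$ on which $\varphi_p\le0$ for all $p\ne n$. On $\mathcal K$ we have $\varphi\le0$, so $w$ has a continuous argument there. By \eqref{char}, $\theta_n$ has a continuous lift $\hat\theta$ on $\mathcal K$.

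Let $\pi_n(\xi)$ consist of $Q_n$, $Q_n'$ and the unordered pairs $\{Q_p,\sigma Q_p'\}$, $p\ne n$. This defines a continuous map from $\T$ to a Hausdorff space, which is invariant under the changes of Lemma \ref{moves}(ii) with $p\ne n$. Starting from a point of $\mathcal N_n$, we apply these changes to all $p\ne n$ with $\varphi_p>0$, passing to the limit if there are infinitely many. This shows that $\pi_n(\mathcal N_n)=\pi_n(\mathcal K)$.

Suppose that two points of $\mathcal K$ have the same image, and let $\mathcal P$ be the set of labels at which their divisors differ. For $p\in\mathcal P$, the two values of $\varphi_p$ are opposite and nonpositive, hence zero. So $Q_p'$ is $Q_p$ or $\sigma Q_p$. The latter is excluded, since the two divisors would then agree at $p$. By Lemma \ref{moves}(i) and continuity, the whole torus obtained by varying the $Q_p$, $p\in\mathcal P$, lies in $\mathcal K$. This torus is connected, it contains both points, and $\theta_n$ is constant on it. So $\hat\theta$ takes the same value at both points.

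Therefore $\hat\theta$ descends to $\pi_n(\mathcal K)$, and the resulting function is continuous by compactness. Its pullback is a continuous lift of $\theta_n$ on $\mathcal N_n$.
\end{proof}

Let $N(k)$ be the number of prime factors of $k$, with multiplicity, where each factor greater than $3$ is counted twice.

\begin{cor}\label{count}
Consider a stably knotted closed null curve with $k$ strands. If $m$, $m'$ and $m+m'$ are nonzero modulo $k$, then two of the numbers $\ell_m$, $\ell_{m'}$, $\ell_{m+m'}$ coincide. The linking numbers take at most $N(k)$ distinct values.
\end{cor}

\begin{proof}
Let $p,q,r$ be the dominant labels at the distances $m$, $m'$, $m+m'$. The function $\beta_{m+m'}-\beta_m$ is homotopic to $\beta_{m'}$ through the nonzero differences $\beta(\tau+2\pi m')-\beta(\tau)$, $0\le\tau\le2\pi m$. Hence $f=\beta_m/\beta_{m+m'}$ maps $\T$ to $\C\setminus\{0,1\}$. By Lemma \ref{wind} and the proof above, $f$ is homotopic to $\exp(i\theta_r-i\theta_p)$ and $1-f$ to $\exp(i\theta_r-i\theta_q)$. If $p,q,r$ were distinct, the restriction of $f$ to a coordinate torus $O_p\times O_q$ would induce an isomorphism in first homology. This is impossible, because abelian subgroups of a free group are cyclic.

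Now color each edge $\{x,x+m\}$ of the complete graph on $\Z/k\Z$ by $\ell_m$. No triangle has three colors. We prove by induction on $k$ that such a translation-invariant coloring has at most $N(k)$ colors. This is clear if there are at most two colors, since for $k\le3$ there is at most one.

Gallai's theorem (\cite{Ga}, see \cite{GS}) says that a complete graph without three-colored triangles has a partition into at least two parts with at most two colors on the edges between parts. So, if there are three or more colors, one of them forms a disconnected graph. The residues $h$ of this color generate a proper nontrivial subgroup $H$. For $m\notin H$, neither $m$ nor $m+h$ has this color, and so $\ell_m=\ell_{m+h}$. Thus we obtain colorings of the same kind on $H$ and on the quotient group, and together they use every color. The bound follows from $N(|H|)+N(k/|H|)=N(k)$.
\end{proof}

\section{Construction of Stable Knots}

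In this section we will construct closed null curves with prescribed braids, by opening gaps of large label.

A continuous $2\pi$-periodic function $f$ defines the closed curve $\beta=f(\tau/k)$ in $\AdS$. It is a closed braid if $f(t+2\pi m/k)-f(t)$ never vanishes for $0<m<k$. Every knot which is a closed braid with $k$ strands is defined by a trigonometric polynomial $f=\sum f_r\exp(irt)$; see \cite{BDFK} for other uses of such braids. Terms with $k\mid r$ may be dropped, as they do not affect the differences. Borrowing a term from the theory of amoebas (\cite{Pu}), we call $f$ \emph{lopsided} if, for each $0<m<k$, one of the numbers $|f_r\sin(\pi rm/k)|$ exceeds the sum of the others. In this case $f$ defines a closed braid, and $\ell_m$ is the frequency $r$ of the largest number.

\begin{lem}\label{asym}
Fix $k\ge2$, a finite set $S$ of integers not divisible by $k$, and the moduli of complex numbers $f_r$, $r\in S$. For large $j$, let $u\in\M_{j-k,j+k}$ have Birkhoff coordinates
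$$z_{j-r}=2\pi^2(r^2-k^2)\bar f_r\quad(r\in S)\,,\qquad z_n=0\quad\text{otherwise}\,.$$
Put $\hat f(t)=\exp(ijt)+\sum_{r\in S}f_r\exp(irt)$. After a congruence, $\gamma_u$ satisfies
$$\frac jk\big(\beta(kt+2\pi m)-\beta(kt)\big)=\hat f(t+2\pi m/k)-\hat f(t)+O(1/j)\,,$$
uniformly in $t$ and in the arguments of the $f_r$.
\end{lem}

\begin{proof}
Let $q$ be the primitive of $u$ with zero mean. The norm $(\sum n^{-2}|z_n|^2)^{1/2}$ is $O(1/j)$. So (B1), in the space $H^{-1}$, gives
$$q=2\,{\rm Re}\sum_{r\in S}\frac{z_{j-r}}{2\pi ij}\,e^{2\pi i(j-r)x}+O(j^{-2})\quad\text{in }L^2\,.$$
For $\lambda=\omega^2$ with $\omega\ge1$, the function $Z=y+i(y'-qy)/\omega$ satisfies
$$Z'=-i\omega Z+q\bar Z-i\omega^{-1}q^2\,{\rm Re}\,Z\,.$$
For $0\le x\le1$, the transfer map $T_\omega(x)$ of this equation is therefore
$$z\longmapsto e^{-i\omega x}\Big(z+\bar z\int_0^xq(s)e^{2i\omega s}ds\Big)+O(j^{-2})|z|\,.$$
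Counting the zeros of $y$ gives $\sqrt{\lambda_a}=a\pi+O(1/j)$. Since the monodromy at $\lambda_a$ is $\pm\Id$, the formula improves this to $\sqrt{\lambda_a}=a\pi+O(j^{-2})$. The same holds for $b$.

The change from $(y,y')$ to $(y,y'-qy)$ does not depend on $\lambda$. Hence $\gamma_u$ is congruent to $T_{\sqrt{\lambda_a}}\,D\,T_{\sqrt{\lambda_b}}^{-1}$, where $D={\rm diag}(\varrho,1/\varrho)$ and $\varrho^4=\lambda_b/\lambda_a$. The matrix $D$ acts by $z\mapsto z+(k/j)\bar z+O(j^{-2})|z|$. Composing the three maps we get, with errors $O(j^{-2})$,
$$\alpha=e^{2\pi ikx}\,,\qquad\beta=\frac kje^{2\pi ijx}+e^{2\pi ikx}\int_0^xq\,e^{2\pi ias}ds-e^{-2\pi ikx}\int_0^xq\,e^{2\pi ibs}ds\,.$$
The positive frequencies of $q$ contribute $O(j^{-2})$ to these integrals. The frequency $r-j$ contributes to $\beta$ the term
$$\frac{\bar z_{j-r}}{4\pi^2j}\Big(\frac1{r-k}-\frac1{r+k}\Big)e^{2\pi irx}=\frac kj\,f_r\,e^{2\pi irx}\,,$$
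together with multiples of $e^{\pm2\pi ikx}$ of size $O(1/j)$. Finally, $2\pi x=\tau/k+O(j^{-2})$, so replacing $2\pi x$ by $t=\tau/k$ changes $\beta$ by $O(j^{-2})$. The terms in $e^{\pm ikt}$ cancel in the differences.
\end{proof}

\begin{thm}\label{real}
Every knot in $\AdS$ which is a closed braid is the knot type of a closed null curve with finitely many open gaps. If the braid is defined by a lopsided trigonometric polynomial, this curve can be chosen to be stably knotted.

Moreover, for every prime $k\ge5$ there are infinitely many stably knotted stationary curves of the LIEN flow with $k$ strands whose complement in $\AdS$ is hyperbolic.
\end{thm}

\begin{proof}
For $k=1$ the first part is trivial. Otherwise, apply Lemma \ref{asym} with $j$ a large multiple of $k$. The term $\exp(ijt)$ cancels in the differences. Linear interpolation between $(j/k)\beta(kt)$ and $f(t)$ is then an isotopy. Varying the arguments of the $f_r$ sweeps out $\Iso(u)$. If $f$ is lopsided, all these curves are embedded for large $j$, and Proposition \ref{stab} applies.

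For the last claim, take $S=\{1\}$, $|f_1|=1$ and $j\equiv2$ mod $k$. The ratio
\begin{equation}\label{ratio}
\frac{|\sin(2\pi m/k)|}{|\sin(\pi m/k)|}=2|\cos(\pi m/k)|
\end{equation}
is never $1$. So $\hat f$ is lopsided, uniformly in $j$, and $\gamma_u$ is stably knotted for large $j$. The torus $\Iso(u)$ is the circle of translates of $u$. Hence $u$ evolves as a traveling wave, and the curve is stationary. The ratio \eqref{ratio} is greater than $1$ for $m=1$ and less than $1$ for $m=(k-1)/2$. Thus $\ell_1=j$ and $\ell_{(k-1)/2}=1$.

We now use the Nielsen-Thurston classification (\cite{FM}). A braid which permutes a prime number of strands cyclically is not reducible. If it is periodic, its closure is a torus knot $\exp(irt)$, and all its linking numbers are equal. So our braid is pseudo-Anosov, and by Thurston's theorem (\cite{Th}) its complement in the solid torus is hyperbolic.
\end{proof}

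\begin{ex}
The iterated cables of the core of $\AdS$ are defined by $f=\sum_p\varepsilon^p\exp(ir_pt)$, where $\varepsilon$ is small and the numbers $\gcd(k,r_1,\dots,r_p)$ decrease strictly from $k$ to $1$. These polynomials are lopsided, so all iterated cables are stable knot types. Their linking numbers are the $r_p$. Conversely, if any stably knotted curve has this type, Theorem \ref{main} shows that each $j-r_p$ is the label of an open gap. Thus the cabling numbers are given by the spectrum at every amplitude.
\end{ex}

\begin{ex}
Let $k\ge5$ be prime. The polynomial $\exp(iNkt)(\exp(it)+\exp(2it))$ is lopsided and, as above, it defines a pseudo-Anosov braid. Increasing $N$ adds full twists. By the hyperbolic Dehn filling theorem (\cite{Th}), for all but finitely many $N$ these stable knots are also hyperbolic as knots in $\mathbb S^3$, when $\AdS$ is embedded as a standard solid torus.
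\end{ex}

\begin{ex}
Write $k=k_1\cdots k_s$ as a product of primes, set $r_p=k/(k_1\cdots k_p)$, and let
$$f=\sum_{p=1}^s\varepsilon^p\big(\exp(ir_pt)+\exp(2ir_pt)\big)\,,$$
omitting the second exponential when $k_p\le3$. Given $m$, let $p$ be the first index with $k_1\cdots k_p\nmid m$. The earlier terms do not affect the difference at distance $m$, and the later ones are negligible for small $\varepsilon$. By \eqref{ratio}, with $k_p$ in place of $k$, the polynomial is lopsided and each of its $N(k)$ frequencies is a linking number. So the bound of Corollary \ref{count} is sharp.
\end{ex}

\begin{ex}
By crossing changes one obtains closed braids with $7$ strands for which $\ell_1$, $\ell_2$, $\ell_3$ are distinct. By Theorem \ref{real}, such a knot type is represented by a nonempty open set of closed null curves. None of them is stably knotted, by Corollary \ref{count}. By Proposition \ref{stab}, a generic one crosses itself infinitely many times.
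\end{ex}

\section{Discussion}

We have characterized the stably knotted solutions of the LIEN flow by the existence of dominant gaps, and identified their linking numbers with the labels of these gaps. The stable knot types include all lopsided braids, and they satisfy the restrictions of Corollary \ref{count}.

This is not yet a list of the stable knot types. Linking numbers do not classify closed braids in general, and we have not proved that they classify the stable ones. Our results also leave open which further knot types are carried for all time by unstable solutions, for instance by those with resonant frequencies.

Finally, the proof relies on the real ovals of a self-adjoint spectral problem. It is natural to try it on the curve flows governed by the defocusing nonlinear Schr\"odinger equation. For the vortex filament equation the spectral problem is not self-adjoint, and a converse to the cabling theorem would need a different argument.

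\end{document}
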